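\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the stability of the expected utility\\
in Bayesian optimal experimental design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

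\begin{abstract}
We give a short proof of the theorem of Duong, Helin and Rojo-Garcia that a
perturbation of the likelihood changes the expected information gain by at most
a multiple of the square root of its Kullback--Leibler size, uniformly over the
design space. The only tool is the inequality $\log s\le s-1$. It yields a
two-sided bound for the mean of $\log f$, and the theorem follows from two
explicit choices of $f$. The assumptions are those of the original result, and
the error bound is explicit. The convergence of optimal designs is deduced
without $\Gamma$-convergence. For inverse problems with Gaussian noise, the same
elementary inequality gives stability without the fourth-moment conditions of
the original work.
\end{abstract}

\section{Introduction}

When measurements are expensive, it pays to decide in advance which ones to
take. Bayesian optimal experimental design (OED) makes this decision by
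maximizing an expected utility $U(d)$ over the admissible designs $d$
\citep{CV95}. A standard choice, going back to \citet{Lin56}, is the expected
information gain, that is, the mutual information between the unknown $X$ and
the observation $Y$.

In inverse problems, each evaluation of the likelihood may require the solution
of a partial differential equation \citep{Stu10}. The likelihood is then
replaced by a surrogate, as in \citet{HM13}, and one maximizes the corresponding
utility $U_N$. To justify this step, one needs a bound on $U-U_N$ that holds for
all designs at once.

Such a bound was established by \citet{DHR23}. They showed, under a
second-moment condition, that a likelihood error of order $\psi(N)$ in
Kullback--Leibler divergence produces a uniform utility error of order
$\sqrt{\psi(N)}$. Their proof splits $U-U_N$ into three terms. The first is
estimated by the Cauchy--Schwarz inequality and a comparison of the Hellinger
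distance with the Kullback--Leibler divergence. The second, a divergence between
evidences, is bounded by the third through the chain rule. The convergence of
maximizers is then obtained from the theory of $\Gamma$-convergence. We are not
aware of another proof of this result. \citet[Lemma~1]{CHHS25} follow the same
route through the Hellinger distance to compare differential entropies, while
\citet{HMR25} and \citet{WLY26} prove stability for other utilities, built on
Wasserstein distances and integral probability metrics.

\subsection{Our contribution}

This note simplifies the proof of the stability theorems of \citet{DHR23}.
Their results are quoted with the numbering of the arXiv version.

\begin{itemize}
\item We observe that the two separate estimates behind their theorem are
instances of one inequality (Lemma~\ref{lem:log}), whose proof is a single line.
Applying it to the ratio of the two posteriors and to a quadratic polynomial
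gives the uniform convergence rate (Proposition~\ref{prop:main} and
Theorem~\ref{thm:main1}). The Hellinger distance, its comparison lemma, the
Cauchy--Schwarz step and the chain rule all drop out. The lemma also supplies
the required integrability, and the likelihoods need not be mutually absolutely
continuous.
\item We derive the convergence of optimal designs and optimal values from one
chain of inequalities (Theorem~\ref{thm:main2}).
\item As a complement, we treat Gaussian noise by a direct argument that needs
no fourth moments of the observation maps (Theorem~\ref{thm:Gaussian}).
\end{itemize}

The individual ingredients are classical. The upper bound in
Lemma~\ref{lem:log} is the linearized form, due to \citet{NWJ10}, of the
variational inequality of \citet{DV75}. The first application of the lemma
recovers the lower bound of \citet{BA03} for mutual information together with
the marginal upper bound used in OED by \citet{Fos19}. The polynomial
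$1+s+s^2/2$ in the second application is borrowed from robust mean estimation
\citep{AC10,Cat12}. Like \citet{DHR23}, we compare both utilities with the mean
of the true log-ratio under the surrogate model; \citet{GI22} use a similar
intermediate quantity for perturbations of the prior. What we add is the
reduction of the whole proof to one lemma. No result from the literature is
used in the proof of the main theorems.

\subsection{Structure of the paper}

Section~\ref{sec:preliminaries} contains the lemma and the notation. The main
theorems are stated and proved in Section~\ref{sec:stability}.
Section~\ref{sec:Gaussian}, on which the main theorems do not depend, deals with
Gaussian noise.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Probability measures and the Kullback--Leibler divergence}

We write $\E^\mu$ for integration against a probability measure $\mu$. If
$\tilde\mu\ll\mu$, then
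$\KL(\tilde\mu\parallel\mu)=\E^{\tilde\mu}\log(\dd\tilde\mu/\dd\mu)$; otherwise
the divergence is infinite.

\begin{lemma}
\label{lem:log}
Let $\eps=\KL(\tilde\mu\parallel\mu)$ be finite, and let $f\ge0$ be a measurable
function such that $\E^\mu f$ and $\E^{\tilde\mu}(1/f)$ are finite. Then $\log f$
is $\tilde\mu$-integrable and
\begin{equation}
\label{eq:log}
1-\E^{\tilde\mu}(1/f)\;\le\;\E^{\tilde\mu}\log f\;\le\;\eps+\E^\mu f-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\dd\tilde\mu/\dd\mu$. The inequality $\log s\le s-1$ at $s=1/f$ and at
$s=f/r$ gives
\[
1-1/f\;\le\;\log f\;\le\;\log r+f/r-1\qquad\tilde\mu\text{-a.s.}
\]
Integrate against $\tilde\mu$ and use $\E^{\tilde\mu}(f/r)\le\E^\mu f$.
\end{proof}

\subsection{Bayesian optimal experimental design}

The unknown takes values in a separable Banach space $\mathcal X$ with prior
$\mu_0$, and the data space is $\mathcal Y=\R^p$. A likelihood is a jointly
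measurable function $\pi(y|x)$ that is a probability density in $y$ for each
$x$. It determines the evidence and the joint law,
\[
\pi(y)=\int_{\mathcal X}\pi(y|x)\,\dd\mu_0(x),\qquad
\dd\mu(x,y)=\pi(y|x)\,\dd\mu_0(x)\,\dd y.
\]
Both $\pi(y|x)$ and $\pi(y)$ are positive and finite $\mu$-almost surely. The
utility and the \emph{expected information gain} are
\[
u(x,y)=\log\frac{\pi(y|x)}{\pi(y)},\qquad U=\E^\mu u,
\]
with $u=0$ on the remaining $\mu$-null set. Since $u\ge1-e^{-u}$ and
$\E^\mu e^{-u}\le1$, the quantity $U$ is well defined in $[0,\infty]$.

For a second likelihood $\tilde\pi(y|x)$ and the same prior, we denote the
corresponding objects by $\tilde\pi(y)$, $\tilde\mu$, $\tilde u$ and
$\widetilde U$, and we put
\begin{equation}
\label{eq:epsK}
\eps=\E^{\mu_0}\KL\bigl(\tilde\pi(\cdot|X)\parallel\pi(\cdot|X)\bigr),\qquad
K=\E^\mu u^2+\E^{\tilde\mu}u^2.
\end{equation}
If $\eps<\infty$, then $\tilde\mu\ll\mu$ with density
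$\tilde\pi(y|x)/\pi(y|x)$, and $\eps=\KL(\tilde\mu\parallel\mu)$ by Fubini's
theorem.

Finally, designs range over a metric space $\mathcal D$. We write $U(d)$ and
$U_N(d)$ for the expected information gains of the true likelihood $\pi(y|x;d)$
and of its surrogate $\pi_N(y|x;d)$.

\section{Stability estimates}
\label{sec:stability}

\subsection{General assumptions and main results}

We work under the hypotheses of \citet[Assumption~3.1]{DHR23}.

\begin{assumption}
\label{ass:1}
There are constants $C_0,C_1>0$ and nonnegative numbers $\psi(N)\to0$ with the
following properties.
\begin{itemize}
\item[(A1)] For all $N\in\mathbb N$ and $d\in\mathcal D$,
\[
\E^{\mu_0}\KL\bigl(\pi_N(\cdot|X;d)\parallel\pi(\cdot|X;d)\bigr)\le C_1\psi(N).
\]
\item[(A2)] Whenever $d_N\to d$ in $\mathcal D$,
\[
\E^{\mu_0}\KL\bigl(\pi(\cdot|X;d_N)\parallel\pi(\cdot|X;d)\bigr)\to0.
\]
\item[(A3)] Whenever $d_N\to d$ in $\mathcal D$, and for all $N\in\mathbb N$,
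\[
\int_{\mathcal Y}\int_{\mathcal X}
\log^2\left(\frac{\pi(y|x;d)}{\pi(y;d)}\right)
\bigl[\pi(y|x;d)+\pi_N(y|x;d)+\pi(y|x;d_N)\bigr]\,\dd\mu_0(x)\,\dd y<C_0.
\]
\end{itemize}
\end{assumption}

\begin{remark}
\label{rem:ass}
In the notation \eqref{eq:epsK}, with $\pi=\pi(\cdot|\cdot;d)$, conditions (A1)
and (A2) control $\eps$ for $\tilde\pi=\pi_N(\cdot|\cdot;d)$ and for
$\tilde\pi=\pi(\cdot|\cdot;d_N)$, respectively. Condition (A3) gives $K<C_0$ in
both cases; in the first, take the constant sequence $d_N=d$.
\end{remark}

Both theorems rest on a comparison of two fixed likelihoods.

\begin{proposition}
\label{prop:main}
If the quantities $\eps$ and $K$ in \eqref{eq:epsK} are finite, then so are $U$
and $\widetilde U$, and
\begin{equation}
\label{eq:main}
-\sqrt{2K\eps}\;\le\;\widetilde U-U\;\le\;\sqrt{2K\eps}+\eps.
\end{equation}
\end{proposition}

The next two statements contain Theorems 3.4 and 3.5 of \citet{DHR23}.

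\begin{theorem}
\label{thm:main1}
Under (A1) and (A3), for every $N\in\mathbb N$,
\[
\sup_{d\in\mathcal D}|U(d)-U_N(d)|\le\sqrt{2C_0C_1\psi(N)}+C_1\psi(N).
\]
In particular, the supremum is at most $C\sqrt{\psi(N)}$ for all large $N$, with
$C=\sqrt{2C_0C_1}+C_1$.
\end{theorem}

\begin{theorem}
\label{thm:main2}
Under (A1)--(A3), let $d_N^*$ be a maximizer of $U_N$ for each $N$. Then
$U_N(d_N^*)\to\sup_{\mathcal D}U$. Every subsequential limit $d^*$ of $(d_N^*)$
maximizes $U$, and consequently $\lim_{N\to\infty}U_N(d_N^*)=U(d^*)$.
\end{theorem}

\subsection{Proof of the main theorems}

\subsubsection{Proof of Proposition \ref{prop:main}}

Since $K<\infty$, both $U=\E^\mu u$ and $V:=\E^{\tilde\mu}u$ are finite. We apply
Lemma~\ref{lem:log} twice.

First, let $f$ be the ratio of the two posteriors. That is, let $f=e^{\tilde u-u}$
on the set $S$ where both likelihoods and both evidences are positive and
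finite, and $f=0$ elsewhere. Note that $\tilde\mu(S)=1$, because
$\tilde\mu\ll\mu$. Integrating in $x$ first, we find
\[
\E^\mu f=\iint_S\frac{\tilde\pi(y|x)}{\tilde\pi(y)}\,\pi(y)\,\dd\mu_0(x)\,\dd y\le1,
\qquad
\E^{\tilde\mu}(1/f)=\iint_S\frac{\pi(y|x)}{\pi(y)}\,\tilde\pi(y)\,\dd\mu_0(x)\,\dd y\le1.
\]
As $\log f=\tilde u-u$ on $S$, the lemma shows that $\widetilde U$ is finite and
\begin{equation}
\label{eq:first}
0\le\widetilde U-V\le\eps.
\end{equation}

Second, for $t\in\R$ let $f=1+tu+\frac12t^2u^2>0$. Then
$1/f\le1-tu+\frac12t^2u^2$, since the product of the two polynomials is
$1+\frac14t^4u^4$. Comparing the two ends of \eqref{eq:log} gives
\[
tV-\tfrac12t^2\,\E^{\tilde\mu}u^2\;\le\;\eps+tU+\tfrac12t^2\,\E^\mu u^2.
\]
Thus $\frac12Kt^2-(V-U)t+\eps\ge0$ for every real $t$, which forces
\begin{equation}
\label{eq:second}
|V-U|\le\sqrt{2K\eps}.
\end{equation}
Together, \eqref{eq:first} and \eqref{eq:second} give \eqref{eq:main}. \qed

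\subsubsection{Proof of Theorem \ref{thm:main1}}

Apply Proposition~\ref{prop:main} to $\pi(\cdot|\cdot;d)$ and
$\pi_N(\cdot|\cdot;d)$. By Remark~\ref{rem:ass}, we have $\eps\le C_1\psi(N)$ and
$K<C_0$ for every $d$, which proves the first bound. The second follows as soon
as $\psi(N)\le1$. \qed

\subsubsection{Proof of Theorem \ref{thm:main2}}

Let $\delta_N=\sup_{\mathcal D}|U-U_N|$, so that $\delta_N\to0$ by
Theorem~\ref{thm:main1}. Since $d_N^*$ maximizes $U_N$,
\[
\sup_{\mathcal D}U\;\le\;U_N(d_N^*)+\delta_N\;\le\;U(d_N^*)+2\delta_N
\;\le\;\sup_{\mathcal D}U+2\delta_N.
\]
Hence $\sup_{\mathcal D}U$ is finite, and both $U_N(d_N^*)$ and $U(d_N^*)$
converge to it. Moreover, $U$ is continuous: if $d_N\to d$, then
Proposition~\ref{prop:main} applies to $\pi(\cdot|\cdot;d)$ and
$\pi(\cdot|\cdot;d_N)$ with $K<C_0$ and $\eps\to0$. Passing to the limit along
the subsequence, we obtain $U(d^*)=\sup_{\mathcal D}U$. \qed

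\begin{remark}
Proposition~3.3 of \citet{DHR23} is printed with the bound $\sqrt{K\eps}+2\eps$,
and with the two arguments of the divergence in the order opposite to that in
(A1) and in its own proof. A factor $2$ from the definition of the Hellinger
distance is lost in the proof of their Lemma~3.7. Once it is restored, their
argument gives $\sqrt{2K\eps}+2\eps$, which \eqref{eq:main} improves. The slip
has no effect on their theorems. The following example shows that the constant
$1$ in front of $\sqrt{K\eps}$ is not attainable, so nothing is lost in
\eqref{eq:main}.
\end{remark}

\begin{example}
Let $\mu_0$ be uniform on $\{1,\dots,M\}$ and
$\pi(y|x)=\alpha\mathbf 1_{[x,x+1)}(y)+(1-\alpha)\mathbf 1_{[0,1)}(y)$, and define
$\tilde\pi$ in the same way with $\beta$ in place of $\alpha$. Then
$U=\alpha\log M$, $\widetilde U=\beta\log M$ and $K=(\alpha+\beta)\log^2M$. For
$\alpha=1/10$ and $\beta=1/40$ we have
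$\eps=\frac1{40}\log\frac14+\frac{39}{40}\log\frac{13}{12}<0.044$, whatever the
value of $M$. Therefore
\[
|U-\widetilde U|-\sqrt{K\eps}\;\ge\;\bigl(0.075-\sqrt{0.0055}\bigr)\log M\to\infty
\qquad\text{as }M\to\infty.
\]
Interchanging $\alpha$ and $\beta$ leaves $K$ and $|U-\widetilde U|$ unchanged,
so the same happens with the divergence in the opposite order.
\end{example}

\section{Gaussian likelihood in Bayesian inverse problems}
\label{sec:Gaussian}

We now turn to the model $y=\G(x;d)+\xi$, where $\xi\sim\mathcal N(0,\Gamma)$ is
independent of the unknown and $\Gamma$ is positive definite. The surrogate
likelihood is obtained by replacing $\G$ with a map $\G_N$. We write
$\norm{z}_\Gamma=|\Gamma^{-1/2}z|$. In this setting, \citet[Section~4]{DHR23}
verify (A3) from uniform bounds on the fourth moments of $\G$ and $\G_N$. This
verification can be bypassed by using the same noise in both models.

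\begin{proposition}
\label{prop:Gaussian}
Let $U$ and $\widetilde U$ be the expected information gains of two observation
maps $\G,\widetilde\G\in L^2(\mu_0;\R^p)$. Then $U$ and $\widetilde U$ are finite
and
\[
|U-\widetilde U|\le\sqrt p\,\delta,\qquad\text{where }
\delta^2=\E^{\mu_0}\bigl\|\G(X)-\widetilde\G(X)\bigr\|_\Gamma^2.
\]
\end{proposition}

\begin{proof}
After a linear change of the data variable, we may take $\Gamma=I$. Put
$Y=\G(X)+\xi$ and $\widetilde Y=\widetilde\G(X)+\xi$. For $\tau>0$, let $\rho$ be
the density of $\G(X)+\sqrt{1+\tau}\,\xi$. For all $y,\tilde y,g\in\R^p$ we have
$|\tilde y-g|^2/(1+\tau)\le|y-g|^2+|\tilde y-y|^2/\tau$. Inserting this into the
Gaussian kernel with $g=\G(x)$ and integrating against $\mu_0$ gives
\begin{equation}
\label{eq:Harnack}
\pi(y)\le(1+\tau)^{p/2}\,e^{|\tilde y-y|^2/(2\tau)}\,\rho(\tilde y).
\end{equation}
Since $\tilde\pi(\widetilde Y|X)=\pi(Y|X)$, it follows from \eqref{eq:Harnack} and
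$\log s\le s-1$ that
\[
\tilde u(X,\widetilde Y)-u(X,Y)=\log\frac{\pi(Y)}{\tilde\pi(\widetilde Y)}
\le\left(\frac{\rho(\widetilde Y)}{\tilde\pi(\widetilde Y)}-1\right)
+\frac{p\tau}2+\frac{|\widetilde Y-Y|^2}{2\tau}.
\]
The term in parentheses has mean zero, because $\widetilde Y$ has density
$\tilde\pi(y)>0$. Taking expectations and then the infimum over $\tau$, we get
$\widetilde U\le U+\sqrt p\,\delta$. Comparison with the zero map, whose
information gain vanishes, shows that every square-integrable map has finite
information gain. Exchanging $\G$ and $\widetilde\G$ completes the proof.
\end{proof}

\begin{remark}
We claim no novelty for the inequality in Proposition~\ref{prop:Gaussian}. A
bound of this type, with a moment-dependent constant, is due to \citet{PW16}.
The present form can also be deduced from \citet[Lemma~1]{GGNR22}, which relies
on the HWI inequality of \citet{OV00}, together with the fact that adding
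standard Gaussian noise yields Fisher information at most $p$. Estimate
\eqref{eq:Harnack} is the Euclidean case of the parabolic Harnack inequality
\citep{LY86}.
\end{remark}

\begin{theorem}
\label{thm:Gaussian}
Suppose that $\G(\cdot;d)\in L^2(\mu_0;\R^p)$ and
$\E^{\mu_0}\norm{\G(X;d)-\G_N(X;d)}_\Gamma^2\le C\psi(N)$ for all $d$ and $N$,
where $\psi(N)\to0$. Then
\[
\sup_{d\in\mathcal D}|U(d)-U_N(d)|\le\sqrt{pC\psi(N)}.
\]
If, in addition, $d\mapsto\G(\cdot;d)$ is continuous into $L^2(\mu_0;\R^p)$, then
the conclusions of Theorem~\ref{thm:main2} hold.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:Gaussian} gives the uniform bound and, under the additional
hypothesis, the continuity of $U$. The proof of Theorem~\ref{thm:main2} uses
nothing else.
\end{proof}

This contains Theorem~4.4 of \citet{DHR23}. Indeed, continuity of $\G$ in $d$
together with a uniform $L^4(\mu_0)$ bound implies continuity into $L^2(\mu_0)$
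by Vitali's convergence theorem.

\section{Conclusion}

We have shown that the uniform stability of the expected information gain
follows from two applications of a single consequence of $\log s\le s-1$, and
that the stability of optimal designs needs only uniform convergence and
continuity. The proof in Section~\ref{sec:stability} uses no property of
Lebesgue measure beyond $\sigma$-finiteness, so it applies unchanged to discrete
data and to any other dominated family of likelihoods. We have not tried to
optimize the constant $\sqrt2$ in \eqref{eq:main}, and a rate of convergence for
the optimal designs themselves is not addressed here.

\end{document}
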